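# Binary Relations in Entropy Space: Optimal Selection and Reporting in Near-√lg n Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbay, Claude and Navarro defined 27 operations on a binary relation. They asked how efficiently these can be supported in space close to the entropy H of the relation. For n × n relations that are at most half full and have at least n^ε pairs, we give two representations in H + o(H) bits.

The first counts the pairs in a rectangle, and selects among them in both row-major and column-major order, in optimal O(lg n / lg lg n) time. The second answers successor and reporting queries in O(lg^{1/2+ε} n) time per answer. This improves the O(lg n / lg lg n) bound for succinct range reporting even on permutations. Both representations support all 27 operations in polylogarithmic time per answer, including the six for which this was left open.

## 1. Introduction

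Let R ⊆ [0,σ) × [0,n) be a relation with t pairs. Rows are called labels and columns are called objects. The set of operations is symmetric, so we assume 2 ≤ σ ≤ n. Put

$$H=\lg\binom{n\sigma}{t},\qquad D=\frac{n\sigma}{t},\qquad\text{so that } H\ge t\lg D .$$

We work on a word RAM with Θ(lg n)-bit words.

### 1.1 The operations

For a rectangle Q, consider four kinds of query.

- **Counting:** return |R ∩ Q|.
- **Selection:** return the row of the j-th pair of R ∩ Q in row-major order (*row selection*), or the column of the j-th pair in column-major order (*column selection*).
- **Successor:** selection with j = 1, or a report that R ∩ Q is empty.
- **Distinct counting:** return the number of rows, or of columns, that meet R ∩ Q.

The 27 operations of [BCN] reduce to these as follows.

| Class | Operations | Reduction |
|---|---|---|
| Counting | `rel_num`, `rel_rnk`, `rel_rnk_{lab,obj}_maj`, `{lab,obj}_rnk1` | At most two counts |
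| Selection | `rel_sel_{lab,obj}_maj`, `{lab,obj}_sel1` | Select the row (column), count the pairs before it, then select within it |
| Successor | `rel_min_{lab,obj}_maj`, `{lab,obj}_min`, `{lab,obj}_min1` | At most three successor queries |
| Reporting | `rel_acc`, `{lab,obj}_acc`, `{lab,obj}_acc1` | O(k+1) successor queries for k answers |
| Distinct | `{lab,obj}_num`, `{lab,obj}_rnk`, `{lab,obj}_sel` | One distinct count, or a binary search over distinct counts |

### 1.2 Previous results

Barbay, Claude and Navarro [BCN] give a fast structure, BinRel-GWT, which uses (1+o(1)) t lg σ + O(n+t) bits. They also give a weaker structure, BRWT, which uses 1.272H + O(t+n+σ) bits. They leave open both full functionality in space near H and polylogarithmic time for the Distinct class.

The best related bounds I know are the following.

- **Entropy space.** Farzan, Gagie and Navarro [FGN] store n × n grids in H + o(H) bits. Counting takes O(lg n / lg lg n) time. Selection and reporting take up to O(lg² n / lg lg n) time per answer, depending on the density.
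- **Succinct reporting.** Bose, He, Maheshwari and Morin [BHMM] store n points in n lg n + o(n lg n) bits and report in O(lg n / lg lg n) time per point. Time O(lg^ε n) is known for reporting [CLP] and successor queries [NN], but with a constant-factor increase in space.
- **Selection.** Selection in one order takes O(lg σ / lg lg σ) time [BJ, HMZ]. Getting both orders from these structures requires two copies of the data.
- **Lower bounds.** For t = σ = n and space n lg^{O(1)} n, both counting [Pat] and selection [JL] need Ω(lg n / lg lg n) time.

### 1.3 New results

Fix ε ∈ (0,1/2) and assume t ≥ n^ε. This assumption absorbs lookup tables and similar small overheads. It holds, for example, whenever every object occurs in some pair. Define

$$T=\frac{\lg\sigma}{\lg\lg n}+\lg^{\varepsilon}n .$$

**Theorem 1.** R can be stored in (1+o(1))H + o(t) bits with the following query times.

- Counting, selection in both orders, and successor operations take O(T) time.
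- Reporting k answers takes O((k+1)T) time.
- The six Distinct operations take O(lg¹⁴ n) time.

**Theorem 2.** R can be stored in (1+o(1))H + o(t) bits with the following query times.

- Successor operations take O(√(lg σ) · lg^ε n) time.
- Reporting k answers, in sorted order, takes O((k+1) √(lg σ) · lg^ε n) time.
- Counting takes O(lg^{3/2} σ · lg^ε n) time, and selection takes a factor O(lg n) more.
- The six Distinct operations take O(lg¹⁴ n) time.

Queries are deterministic and all times are worst case. If t ≤ nσ/2 then H ≥ t, so the space is H + o(H).

For σ = n the worst-case bounds compare as follows, with O(·) omitted from the times.

| Structure | Bits | Counting | Selection, both orders | Reporting, per answer | Distinct |
|---|---|---|---|---|---|
| BinRel-GWT | (1+o(1)) t lg n + O(n+t) | lg n / lg lg n | lg² n / lg lg n | lg n / lg lg n | near-linear in n |
| BRWT | 1.272H + O(n+t) | n | j lg n | lg n | near-linear in n |
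| [FGN] | H + o(H) | lg n / lg lg n | lg² n / lg lg n | up to lg² n / lg lg n | not treated |
| **Theorem 1** | H + o(H+t) | lg n / lg lg n | **lg n / lg lg n** | lg n / lg lg n | **polylog** |
| **Theorem 2** | H + o(H+t) | lg^{3/2+ε} n | lg^{5/2+ε} n | **lg^{1/2+ε} n** | **polylog** |

The counting and selection times of Theorem 1 match the lower bounds above. For a permutation, Theorem 2 uses n lg n + o(n lg n) bits, like [BHMM], and reports almost quadratically faster.

**Limitations.** The bound T is O(lg σ / lg lg n) once lg σ ≥ lg^{2ε} n. For very small σ, BinRel-GWT can be faster. The structure of [FGN] counts faster on very dense grids, and it avoids the o(t) term on almost full ones. The exponent 14 and the construction time are not optimized.

**Techniques.** For Theorem 1, a small sample shrinks the query to polylogarithmically many pairs. The remaining search then runs within O(lg lg n) consecutive levels of a single wavelet structure, so no transposed copy is needed.

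For Theorem 2, we store only about √h of the h wavelet levels. Each missing level is recovered by inverting a permutation that is computed from a stored level.

For the Distinct class, we adapt the function-inversion approach to range searching of Aronov, Cardinal, Dallant and Iacono [ACDI]; see also [DGYZ, KK]. Their trade-offs are stated for polynomial query times. We prove the polylogarithmic version that we need.

## 2. Tools

Let λ = ⌈lg lg n⌉, and let μ = Θ(lg^{ε/4} n) be a power of two. Then lg μ = Θ(λ) and μ³λ^{O(1)} = O(lg^ε n). We assume n is sufficiently large.

Call a structure *negligible* if it uses o(t lg D) + o(t) bits. It suffices to use H bits, or t lg D bits, plus negligible structures.

We use the following known results. Note that lg t = Θ(lg n).

**(F1) Sequences.**
- A bitvector of length m with k ones supports constant-time rank and select in $\lg\binom mk+O(m\lg\lg m/\lg m)$ bits [RRR].
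- A nondecreasing sequence of t integers in [0,U) supports constant-time access in t lg max(1,U/t) + O(t) bits (Elias–Fano coding).
- For a power of two ν ≤ μ, a string of length t over [0,ν) can be stored in t lg ν + o(t) bits. It supports access, rank, select, and counting the symbols ≤ c in a prefix, all in constant time [FMMN, BCN].

**(F2) Predecessors.** A set of m keys of O(lg n) bits supports predecessor search in O(m) words and O(λ) time [Wil].

**(F3) Range encodings.** For an array of length t, an O(t)-bit encoding returns the position of a range minimum or maximum in O(1) time [Fis]. An O(t lg κ)-bit encoding returns the position of the k-th largest entry of a range, for any k ≤ κ, in O(1 + lg k / lg lg t) time [GINRS]. Neither accesses the array.

**(F4) Monotone minimal perfect hashing.** For a set of t keys of O(lg n) bits, an O(t lg λ)-bit structure returns the rank of any given member in O(λ) time [BBPV].

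**(F5) Linear-space range queries.** An array of m values from an alphabet of size σ ≤ m can be stored in O(m) words. One can then count the entries of a subarray that lie in a value range, or find the j-th smallest entry of a subarray, in O(lg σ / lg lg σ) time, read as O(1) for bounded σ [HMZ]. For m points in rank space, successor queries take O(m) words and O(lg^δ m) time, for any fixed δ > 0 [NN].

**(F6) Beck–Fiala rounding.** Suppose each element of a finite set system lies in at most Δ sets, and let p ∈ [0,1]. Then some subset A of the elements satisfies | |A∩S| − p|S| | ≤ Δ for every set S [BF].

**Lemma 3.** A multiset of m = n^{O(1)} points in a σ × n^{O(1)} grid can be stored in O(m) words. Counting and both selections take O(T) time, and both successor queries take O(μ) time.

*Proof.* Reduce coordinates to ranks with (F2), and list the rows of the points in column order. Since lg σ / lg lg σ = O(T), (F5) gives counting and row selection. Two successor structures with δ = ε/4 give the successor queries.

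For column selection, one count reduces the task to finding the j-th list entry whose row lies in a given interval. Cut the list into blocks of σ² entries. If there is more than one block, then for each of the at most σ² row intervals, store its prefix counts at the block boundaries in a predecessor structure. This takes O(m) words and identifies the block containing the answer.

For each block, list its points in row order and apply (F2) and (F5) to their columns. A block has at most σ² distinct columns, so selection inside it takes O(T) time. ∎

## 3. Common components

### 3.1 Shrinking a selection query

**Lemma 4.** There are an integer K = Θ(lg⁶ n) and an o(t)-bit structure with the following property. Using O(T) time and O(1) counting queries on R, any selection query is either answered or reduced to a selection query of the same kind on a rectangle with at most K pairs.

*Proof.* Each pair lies in O(lg² n) dyadic rectangles. Each rectangle is a disjoint union of O(lg² n) dyadic rectangles. Apply (F6) with p = 1/B, where B = ⌈lg² n⌉. We obtain A ⊆ R and an integer E = Θ(lg⁶ n) such that, for every rectangle Q,

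$$\bigl|\,|R\cap Q|-B\,|A\cap Q|\,\bigr|\le E .$$

In particular |A| ≤ (t+E)/B, so storing A by Lemma 3 takes o(t) bits. Set K = 4E.

We describe row selection; column selection is symmetric. Let Q have rows [α,β], and first check that 1 ≤ j ≤ |R∩Q|. Let F(γ) and F_A(γ) count the points of R∩Q and of A∩Q with row at most γ. Using selection in A, find:

- γ₁, the least row of [α,β] with B·F_A(γ₁) ≥ j − E;
- γ₂, the least row of [α,β] with B·F_A(γ₂) ≥ j + E, or β if there is none.

The answer is the least γ with F(γ) ≥ j. By the error bound, γ₁ exists and the answer lies in [γ₁,γ₂].

If F(γ₁) ≥ j, the answer is γ₁. Otherwise, if F(γ₂−1) < j, the answer is γ₂. In the remaining case, continue with the rows strictly between γ₁ and γ₂, and with rank j − F(γ₁). These rows contain at most 4E pairs of Q, because F(γ₁) ≥ j − 2E and F(γ₂−1) < j + 2E. ∎

### 3.2 Coarse grids

Let W be the least power of μ that is at least DK lg² n. Then lg W = lg D + O(λ).

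Cut the rows into *bands* of W rows. The *head* and *tail* of a rectangle are its parts in the first and last band that it meets. Its *body* is the part strictly between them, which consists of complete bands.

Define a multiset G on the grid of (complete band, column) cells. A cell containing c pairs of R contributes min(c,K) points to G. Hence

$$|G|\le Kn\sigma/W\le t/\lg^2 n .$$

Store G by Lemma 3, in o(t) bits. Also store the analogous multiset G′ in which the columns, rather than the rows, are grouped.

The multiset G has two useful properties, and G′ has the symmetric ones.

- **(G1)** For any body, G gives its first nonempty band and its first nonempty column in O(μ) time.
- **(G2)** If a body has at most K pairs, none of its cells is truncated. Then G gives the band of its j-th pair in row-major order, and the column of its j-th pair in column-major order, in O(T) time.

### 3.3 Level lists

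We use the layout of the wavelet matrix [CNO]. Let ν ∈ {2,μ}, and let M = ν^h ≤ νσ with h ≥ 1. Cut the rows into *strips* of M rows. Write the offset of a row within its strip in base ν as d₁…d_h, most significant digit first.

Let P₀ list the pairs in order of (strip, column, row). Obtain P_ℓ by stably sorting P_{ℓ−1} on d_ℓ. Thus P_ℓ is sorted by the key

$$(d_\ell,\dots,d_1,\ \text{strip},\ \text{column},\ \text{row}).$$

A *node* of level ℓ is an aligned interval of ν^{h−ℓ} rows. Let v be such a node and X a column interval. The pairs in v × X occupy an interval I(v,X) of P_ℓ, where they appear in column-major order.

Store the (strip, column) values of P₀ with Elias–Fano coding. Apply (F2) to every ⌈lg n⌉-th value, using O(t) bits. A predecessor search followed by a binary search finds I(v,X) for any strip v in O(λ) time.

Since M⌈σ/M⌉ ≤ 2νσ, these structures, together with t lg M bits for the digits, occupy

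$$t\lg M+t\lg\max\!\Big(1,\frac{\lceil\sigma/M\rceil n}{t}\Big)+O(t)\ \le\ t\lg\max(M,2\nu D)+O(t)\quad\text{bits}. \tag{1}$$

The *wavelet representation* stores, for each ℓ < h, the string of digits d_{ℓ+1} in the order of P_ℓ. By (F1), this adds o(th) bits to (1). Rank maps a position or interval from a node to a child in O(1) time. Select maps a position from a known child to its parent in O(1) time. The usual descent counts a rectangle inside one strip in O(h+λ) time [BCN].

To count across strips we use the table

$$\Phi(b,x)=|R\cap([0,bM)\times[0,x))|\qquad(0<bM<\sigma,\ 0<x\le n).$$

It has at most nσ/M entries, and none if M ≥ σ.

## 4. The dense case: lg D ≤ λ²

Here one structure serves both theorems. Take ν = 2, and let M be the least power of two that is at least min(σ, Dλ³).

**The table Φ.** If Φ is nonempty, then M ≥ Dλ³. Let s = ⌈lg n⌉. Store Φ(b,x) in full when s divides b or x. This takes O(nσ/M) bits.

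For every other entry, round b and x down to multiples b₀ and x₀ of s, and store

$$\Phi(b,x)-\Phi(b_0,x)-\Phi(b,x_0)+\Phi(b_0,x_0),$$

where Φ is zero if an argument is zero. This number counts the pairs in a rectangle of area at most Ms², so it has O(λ²) bits. The table therefore has constant-time access and uses O(nσλ²/M) = O(t/λ) bits.

**Counting when D > μ.** Use the wavelet representation. By (1) it takes t lg D + O(t lg λ) + o(th) bits. The last two terms are negligible, because lg D = Ω(λ) and h = O(lg D). Counting takes O(λ²) time.

**Counting when D ≤ μ.** Store the matrix in row-major order as one bitvector. By (F1) this takes H + O(tμλ / lg n) = H + o(t) bits. Count inside a strip with two rank queries per row. Counting takes O(M) = O(μλ³) time.

**Selection and successors.** For row selection, first apply Lemma 4. Counts and (G2) then locate the band containing the answer. A binary search inside that band needs O(lg W) = O(λ²) counts, which take O(lg^ε n) time in total.

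For a row successor query, locate the band with counts and (G1), and do the same binary search. Column queries use G′ in the same way.

Thus selection takes O(T) time, while counting and successor queries take O(lg^ε n) time. Apart from the Distinct class, both theorems hold in the dense case.

## 5. The sparse case of Theorem 1

In this section and the next, lg D > λ². Take ν = μ, and let M be the least power of μ that is at least min(σ,W). Then M ≤ W, and strips coincide with bands. Moreover,

$$h=O(1+\lg\sigma/\lambda)\qquad\text{and}\qquad h=O(\lg D/\lambda).$$

Consequently **O(tλ + th lg λ) bits are negligible**. The bound (1) is t lg D + O(tλ). If Φ is nonempty then M = W, so we can store Φ in full in o(t) bits.

For Theorem 1 we use the wavelet representation, so counting takes O(T) time. It remains to support selection, of which successor queries are a special case.

### 5.1 Listing the largest entries by position

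**Lemma 5.** An array V of t distinct values has an O(tλ)-bit encoding with the following property. Given an interval I and integers 1 ≤ i ≤ c ≤ min(K,|I|), it returns in λ^{O(1)} time:

- (a) the position of the i-th largest entry of V[I];
- (b) the i-th leftmost position among the c largest entries of V[I].

*Proof.* Store the encoding (F3) with κ = 6K. This gives (a). For (b) we use a shallow cutting in the style of [JL].

*Construction.* Maintain a partition of the positions into intervals called blocks, starting with a single block. Activate the positions in decreasing order of value. When a block reaches 2K active positions, do the following.

1. Record a *cell*. It consists of the union J of that block and its at most two neighbours, together with the currently active positions in J.
2. Cut the block into two blocks with K active positions each.

After all positions are active, record one cell for each final block in the same way.

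There are O(t/K) cells, each with at most 6K active positions. For each cell, store J and the value ranks of its active positions from left to right, the latter in a binary wavelet tree. Also store the positions and creation times of the cuts, with a predecessor structure on the positions and a range-minimum structure on the times. The total is O(tλ) bits.

The active positions of a cell hold the largest entries of V[J]. We can therefore recover its r-th active position in O(λ) time: read its value rank and query (F3) on J.

*Finding a cell.* We claim that we can find a cell whose active positions include the min(K,|I|) largest entries of V[I]. Call a cut *internal* if it separates two positions of I.

If there is at most one internal cut, then I meets at most two final blocks. The final cell of either block contains all of I.

Otherwise take the cell recorded just before the second-oldest internal cut. Three range-minimum queries find this cut. Just before it was made, I met exactly two blocks, and one of them was the block being cut. Hence I ⊆ J. Just after it was made, the block between the two internal cuts lay inside I and had K active positions. So the K largest entries of V[I] were already active. This proves the claim.

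*Query.* Locate I among the active positions of the cell by binary search. Two more binary searches, using range counting in the cell's wavelet tree, find the c-th largest value in that range and then the i-th position whose value is at least that large. Each search has O(λ) steps of O(λ) time. ∎

Call a level *special* if it is a multiple of λ or equals h. For each special level ℓ, apply Lemma 5 to the rows of P_ℓ, breaking ties by position. Also store the symmetric encoding for smallest entries. The total space is O(tλ(1+h/λ)), which is negligible.

By Lemma 4, we may assume that the query Q = [α,β] × X has at most K pairs.

Suppose U ⊆ [α,β] is a suffix of a node u at a special level. The pairs in U × X are exactly the c largest entries of I(u,X), where c ≤ K is obtained by one count. Lemma 5(b) then gives random access to their positions, in column-major order, in λ^{O(1)} time per access. Prefixes of u are symmetric.

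### 5.2 Queries inside one band

If α = β, row selection is trivial. For column selection, take the j-th position of the leaf's interval and map it up to P₀.

Otherwise let v be the lowest node containing [α,β], and let ℓ be its level. Let ℓ′ ≤ ℓ+λ be the first special level after ℓ. Let u and u′ be the level-ℓ′ nodes containing α and β. Then [α,β] is the disjoint union of m = O(μλ) *pieces*:

- a suffix of u;
- whole nodes hanging off the paths from v to u and to u′;
- a prefix of u′.

Compute all their intervals and sizes in O(h+μλ) time. This includes two counts for the end pieces.

**Row selection.** The sizes identify the piece containing the answer and the rank within it. If that piece is a whole node above level ℓ′, scan its children and descend into the correct one until level ℓ′ is reached. This takes O(μλ) time.

Lemma 5(a), or its symmetric version, now gives the position of a pair in the required row. Walking this position down to level h reads the remaining digits in O(h) time.

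**Column selection.** Each piece is a sorted list of positions with λ^{O(1)}-time access. Any of these positions can be mapped up to level ℓ in O(λ) time. We thus have m disjoint sorted sublists of I(v,X), each of length at most K and with λ^{O(1)}-time access. Since I(v,X) is in column-major order, we need the j-th smallest position in their union.

The rank of a position in the union costs m binary searches. A binary search in each list, guided by these ranks, finds the position of rank j. The total time is m²λ^{O(1)} = O(lg^ε n). Only this one position is then mapped up to P₀, in O(h) time, where we read its column.

### 5.3 Queries meeting several bands

For row selection, counts and (G2) locate the band of the answer, and Section 5.2 finishes the query.

For column selection, note that level 0 is special. The head and the tail are therefore two sorted lists of columns with λ^{O(1)}-time access. Let ρ(z) be the number of pairs in Q with column at most z. Two binary searches and four entries of Φ give ρ(z) in λ^{O(1)} time. We seek

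$$z^*=\min\{z:\rho(z)\ge j\}.$$

A list entry z satisfies z < z* exactly when ρ(z) < j. Binary searches in the two lists therefore give the total number c of such entries, and the least remaining entry z₁. Note that c < j. By (G2), find the column z₂ of the (j−c)-th pair of the body. Treat a missing value as ∞.

We claim that z* = min(z₁,z₂). Clearly z₁ ≥ z*. The body has ρ(z*−1) − c < j − c pairs to the left of z*, so z₂ ≥ z*. If z₁ > z*, then the body has ρ(z*) − c ≥ j − c pairs up to column z*, so z₂ = z*.

Every case takes O(T) time. This proves Theorem 1 apart from the Distinct class.

## 6. The sparse case of Theorem 2

Keep the parameters of Section 5, the table Φ, the multiset G, and the (strip, column) values of P₀. We do not store the wavelet representation.

### 6.1 Decoding every level from one copy of the digits

The next lemma is a succinct solution to the ball-inheritance problem of [CLP]. It uses chunk permutations [GMR], ranks from monotone hashing [BN], and cycle shortcuts [Hel, MRRR]. The new point is that one stored array serves about √h levels.

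**Lemma 6.** Using t lg M + O(th lg λ) further bits, the pair at any given position of any list P_k can be computed in time τ = O(√h · λ²).

*Proof.* Let L = ⌈√h⌉. The *checkpoints* are the levels 0, L, 2L, … that are less than h.

For each checkpoint ℓ, store a packed array C_ℓ. The entry C_ℓ[i] holds the digits d_{ℓ+1},…,d_{min(ℓ+L,h)} of the pair P_ℓ[i], with d_{ℓ+1} least significant. Each digit of each pair is stored exactly once, so these arrays take t lg M bits.

Fix a level k ≥ 1, and let ℓ be the largest checkpoint less than k. We show how to move a position between P_ℓ and P_k. Number the positions from 0, and put

$$Z=\mu^{k-\ell},\qquad c(i)=C_\ell[i]\bmod Z,\qquad b(i)=\lfloor i/Z\rfloor .$$

Here Z ≤ μ^L = n^{o(1)}, so Z ≤ t. Call b(i) the *chunk* of i.

The list P_k is P_ℓ stably sorted by c(i). So the position of P_ℓ[i] in P_k is the rank of (c(i), b(i), i) among all such triples. Define π(i) to be the rank of (b(i), c(i), i) among all triples of that form. The permutation π maps every chunk to itself.

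*Evaluating π.* The triple for i is read from C_ℓ in constant time. By (F4), O(t lg λ) bits suffice to evaluate π in O(λ) time.

*Converting between the two ranks.* Both orders consist of the same groups {i : b(i) = b, c(i) = c}, each listed by increasing i. Counting empty groups, there are Z⌈t/Z⌉ ≤ 2t of them. Write the group sizes in unary, once in (b,c) order and once in (c,b) order. This takes O(t) bits.

Rank and select on one bitvector turn a rank in that order into a group and an offset. The other bitvector turns these into the rank in the other order. Both steps take O(1) time. In particular, moving from P_ℓ to P_k takes O(λ) time.

*Inverting π.* Choose a parameter s. On every cycle of π longer than s, mark elements at most s steps apart, using O(t/s) marks in total. Record the marks in a bitvector. Each mark stores the previous mark on its cycle. A cycle stays inside one chunk, so this pointer needs only lg Z = O(Lλ) bits.

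To compute π⁻¹(y), follow π from y until it returns to y or reaches a mark. In the second case, jump to the previous mark and follow π until it reaches y. In both cases, the element visited just before y is the answer. Thus moving from P_k to P_ℓ takes O(sλ) time, using O(t + tLλ/s) extra bits.

We choose s according to the level.

- If k is a checkpoint, take s = λ. This costs O(tL) bits on each of at most h/L levels.
- Otherwise take s = Lλ. This costs O(t) bits per level.

All auxiliary structures together take O(th lg λ) bits.

*Decoding.* If k is not a checkpoint, first move to the preceding checkpoint in O(Lλ²) time. From there, follow the pair through all earlier checkpoints, at O(λ²) time each, and through all later ones, at O(λ) time each.

The arrays C_ℓ reveal all its digits, and its position in P₀ reveals its strip and column. The digit order can be reversed with O(1) lookups in a table of o(n^ε) bits. The total time is O((L + h/L)λ²). ∎

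### 6.2 Queries

We reduce the queries to decoding, following the approach of [CLP, NN]. For each level k, store three structures of O(t) bits each:

1. a predecessor structure on every ⌈lg n⌉-th key of P_k;
2. range-minimum and range-maximum encodings of the rows of P_k;
3. two point sets stored by Lemma 3, containing (minimum row, block number) and (maximum row, block number), respectively, for each block of ⌈lg n⌉ positions.

Their total size is O(th), which is negligible.

Structure 1 and a binary search with O(λ) decodings find I(v,X), for any node v, in O(λτ) time.

**Counting and selection.** The head and tail of a rectangle split into O(μh) nodes, and Φ counts the body. Counting therefore takes O(μhλτ) = O(lg^{3/2} σ · lg^ε n) time. Selection is a binary search over counts.

**A suffix or prefix of a node.** Let U consist of the rows ≥ α of a node v; prefixes are symmetric. One range-maximum query and one decoding test whether a given subinterval of I(v,X) contains a row of U. So we can test U × X for emptiness in O(λτ) time.

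To find the leftmost pair of U × X, split I(v,X) into at most two partial blocks and a run of complete blocks. Test the partial blocks directly. Structure 3 finds the first complete block of the run whose maximum is at least α, in O(μ) time. Then binary search within the first successful block, using O(λ) tests. The total time is O(λτ + μ).

**Column successor inside a band.** If the row interval is a single row, it is a node. Otherwise intersect it with the children of the lowest node containing it. This gives at most μ prefixes or suffixes of nodes. Take the least of their leftmost columns. The time is O(μ(λτ+μ)).

**Row successor inside a band.** We find the least row ≥ α in the band that has a pair in the columns X, and then compare it with β.

Let u_k be the level-k node containing α. The suffixes u_k ∩ [α,∞) are nested. Binary search for the largest k whose suffix has a pair in X, using O(λ) emptiness tests.

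- If there is no such k, there is no answer.
- If k = h, the answer is α.
- Otherwise the answer lies in the first child v of u_k after u_{k+1} for which I(v,X) is nonempty. Scan the children to find v, and decode the range minimum of I(v,X).

The time is O((λ+μ)λτ).

**General rectangles.** The column successor is the minimum of the answers for the head, the body and the tail, where (G1) handles the body. For the row successor, try the head, then the first nonempty band of the body as given by (G1), and then the tail.

Every successor query thus takes μ²λ^{O(1)}√h = O(√(lg σ) · lg^ε n) time. This proves Theorem 2 apart from the Distinct class.

## 7. The Distinct operations

For (γ,z) ∈ R, let next(γ,z) be the next column after z that is related to γ, or n if there is none. As in coloured range counting [GJS], count each row at its last pair in the query. The number of rows meeting R ∩ ([α,β] × [x,y]) is then

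$$\bigl|\{(\gamma,z)\in R:\ \alpha\le\gamma\le\beta,\ \ x\le z\le y,\ \ \mathrm{next}(\gamma,z)>y\}\bigr| .$$

This is a box count on t points in three dimensions. Columns are symmetric.

We need not store these points. Each of our structures computes the i-th pair of R, in a fixed order, in O(lg n) time: by selection in Sections 4 and 5, and by decoding P₀ in Section 6. One successor query then gives its next value. The following lemma therefore applies.

**Lemma 7.** Suppose each of t points in [0,n]³ can be computed from its index in O(lg n) time. Then an o(t)-bit index supports box counting in lg¹² n · λ^{O(1)} time.

*Proof.* Add dummy points outside [0,n]³ so that the number of points is a prime N ∈ [t,2t]. Index the points by Z_N, and write (x_i,y_i,z_i) for point i. Let s = ⌈lg³ n⌉ · λ².

*Reduction to listing a bucket.* For each of the O(lg² n) pairs of scales (a,b), give point i the key

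$$(\lfloor x_i/2^a\rfloor,\ \lfloor y_i/2^b\rfloor,\ z_i,\ i).$$

Decompose the first two sides of a query box into dyadic intervals. The count becomes a sum of O(lg² n) differences of key ranks.

Fix (a,b). Cut the sorted keys into buckets of s keys, and store the first key of each bucket. The bucket g(i) of point i is then computable in O(lg n) time. To rank a key, it suffices to locate its bucket u and list g⁻¹(u). We do this with chain tables in the style of [Hel, FN, Oec].

*One table.* Choose independent uniformly random affine maps f₁,…,f_s of Z_N. Each is a pairwise independent hash function. Start q = ⌊N/(4s²)⌋ chains at distinct buckets. A chain starting at u₀ evolves by

$$i_k=f_k(u_{k-1}),\qquad u_k=g(i_k)\qquad(1\le k\le s).$$

Call a chain *clean* if it never occupies the same bucket as another chain at the same step. Store the maps, and the (end, start) buckets of the clean chains sorted by end. This takes O(q+s) words. Say that the table *covers* i if i appears as some i_k on a clean chain.

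Given u, try each k ∈ [1,s] as follows. Assume u_k = u and run the chain forward to its end. Look up that end, and if it is stored, replay the stored chain from its start. In total, O(s²) evaluations of g find every covered index of g⁻¹(u). Every candidate is verified by evaluating g.

*Coverage.* Fix an index i, a chain c and a step k. The probability that c has i_k = i is 1/N.

Also fix another chain c′ and a step k′. The probability that c has i_k = i and first meets c′ at step k′ is at most (1/N)(s/N). To see this, expose the maps in order. Two chains in different buckets meet at the next step with conditional probability at most s/N. If k ≠ k′, the two conditions concern different maps, so the bounds multiply. If k = k′, pairwise independence gives the same bound.

Let A_{c,k} be the event that c is clean and has i_k = i. A union bound over c′ and k′ gives

$$\Pr[A_{c,k}]\ge\frac1N\Big(1-\frac{qs^2}{N}\Big)\ge\frac{3}{4N}.$$

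Two distinct such events are disjoint if their steps are equal. Otherwise their joint probability is at most 1/N². Put p = qs/N = Θ(1/s). By Bonferroni's inequality, i is covered with probability at least 3p/4 − p²/2 = Ω(1/s).

With O(s lg s) independent tables, the expected number of uncovered indices is at most N/s. Fix tables attaining this bound, and store the uncovered indices explicitly, sorted by bucket. Now g⁻¹(u) is always listed completely, using O(s³ lg s) evaluations of g. Duplicates are removed by sorting.

*Cost.* Each pair of scales uses O(N lg s / s) words. The total space is

$$O\big(\lg^2 n\cdot (t\lambda/s)\cdot\lg n\big)=O(t/\lambda)\ \text{bits}.$$

A box count takes O(lg² n · s³ lg s · lg n) = lg¹² n · λ^{O(1)} time. ∎

Store one such index for rows and one for columns. The `num` and `rnk` operations need one box count. The `sel` operations need O(lg n) box counts. All six therefore take O(lg¹⁴ n) time, at a cost of o(t) additional bits. This completes the proofs of Theorems 1 and 2. ∎
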